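\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\def\d{\partial}
\def\t{\tau}
\def\Y{{\bar Y}}
\def\db{\bar\delta}
\def\G{\Gamma}
\def\Gb{\bar\Gamma}
\def\cD{{\cal D}}
\def\cF{{\cal F}}
\def\cO{{\cal O}}
\def\FF{{\mathbb F}}
\def\LL{{\mathbb L}}
\def\MM{{\mathbb M}}
\def\CC{{\mathbb C}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}

\begin{document}

\title{Exact aligned electromagnetic radiation of a black hole\\
and its obstruction by rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the Debney-Kerr-Schild equations for aligned
electromagnetic excitations of a black hole with the full back
reaction, using neither a low-frequency limit nor averaging.
Without rotation there is exactly one family of radiating
solutions, even if recoil is allowed. It describes a single beam
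whose amplitude varies as the square root of time. On the rotating
Kerr congruence there is no radiating solution, even locally.
Recoil could change this only if the complex world line of the
source were an algebraic curve. Twist alone is not the obstacle:
we give twisting radiating solutions containing a free holomorphic
function. We also show that a stationary beam, however weak, leaves
no event horizon.
\end{abstract}

\maketitle

\section{Introduction}

A dynamical account of black hole evaporation \cite{Haw,Yor} needs
the response of the metric to the radiated field. The Kerr-Schild
class is one of the few settings where this response can be studied
exactly. Debney, Kerr and Schild (DKS) \cite{DKS} reduced the
Einstein-Maxwell system to four equations for a mass function $M$,
a Coulomb function $A$ and a radiation function $\gamma$. They
integrated them only for $\gamma=0$, and Kerr has described their
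unsuccessful attempts to remove this restriction \cite{Ker}.

The closest later results are the following.
(i) The two Maxwell equations were solved on the fixed Kerr
background by Burinskii \cite{BurAxi}.
(ii) Burinskii, Elizalde, Hildebrandt and Magli \cite{BEHM} argued
that the resulting beam pulses become self-consistent as their
frequency tends to zero, and that they perforate the horizon. The
holes had been located for stationary beams by an approximate
solution of the null surface equation \cite{Holes}.
(iii) Burinskii \cite{Bur09,Bur10} treated finite frequencies by
averaging the stress-energy tensor.
All these works neglect recoil. Uniqueness results for the
Kerr-Newman metric, on the other hand, assume that radiation is
absent \cite{Lind} or that the field is stationary and axisymmetric
\cite{AHH}. Thus it has remained open which time-dependent aligned
excitations are exact solutions.

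Here we answer this question for a black hole at rest with any
spin, and for a non-rotating one in any motion. We also answer it
for rotating sources whose motion is not algebraic. The results are
local in the space of rays, so they hold for any number of beams,
any time profile, and any regularization of $\gamma$ compatible
with the Maxwell equations. As in the works quoted, all functions
are assumed analytic. The method is to compare the poles of the
field equations at complex angles, where the conformal factor of
the celestial sphere vanishes. The Appendices justify this
comparison without assuming that the unknown functions can be
continued to those angles.

\section{Aligned fields and the DKS equations}

We use the null coordinates $\sqrt2\,u=x^3+x^0$,
$\sqrt2\,v=x^3-x^0$, $\sqrt2\,\zeta=x^1+ix^2$ and the metric
\bea
ds^2&=&2\,d\zeta\, d\bar\zeta+2\,du\,dv+2h\,(e^3)^2,\nonumber\\
e^3&=&du+\Y d\zeta+Yd\bar\zeta-Y\Y dv. \label{KS}
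\eea
The tetrad is completed by $e^1=d\zeta-Ydv$, its conjugate $e^2$,
and $e^4=dv+he^3$. The congruence is geodesic and shear-free,
$Y_{,2}=Y_{,4}=0$, with complex expansion $Z=Y_{,1}\neq0$.

The result of \cite{DKS} on which we build is as follows. The
Einstein-Maxwell equations hold if and only if
\bea
&&h=\tfrac12M(Z+\bar Z)-\tfrac12A\bar AZ\bar Z,\nonumber\\
&&\cF_{12}=AZ^2,\qquad \cF_{31}=\gamma Z-(AZ)_{,1},\label{h}
\eea
where $\cF$ is the aligned self-dual field, $M$ is real, the
functions $M,A,\gamma$ are constant along the rays, and
\bea
&&A_{,2}-2Z^{-1}\bar ZY_{,3}A=0,\nonumber\\
&&\cD A+\bar Z^{-1}\gamma_{,2}-Z^{-1}Y_{,3}\gamma=0,\nonumber\\
&&M_{,2}-3Z^{-1}\bar ZY_{,3}M=A\bar\gamma\bar Z,\quad
\cD M=\tfrac12\gamma\bar\gamma .\quad\label{DKS}
\eea
Here $\cD=\d_3-Z^{-1}Y_{,3}\d_1-\bar Z^{-1}\Y_{,3}\d_2$. We call a
solution {\it radiating} if $\gamma$ does not vanish identically.

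The functions
\[
\rho=u+\Y\zeta+Y\bar\zeta-Y\Y v,\qquad \ell=\zeta-Yv
\]
are constant along the rays, and $d\rho=e^3+\ell\,d\Y+\bar\ell\,dY$.
We label the rays by $(\rho,Y,\Y)$ and denote $\d_\rho$ by a prime.
On functions of the rays one has $\cD=\d_\rho$ and
$\bar Z^{-1}\d_2=\delta\equiv\d_\Y+\ell\d_\rho$. Moreover,
$\delta\ell=0$ and $\ell'=-Z^{-1}Y_{,3}$. Hence (\ref{DKS}) becomes
\bea
(\delta+2\ell')A=0,&\quad&(\delta+\ell')\gamma=-A',\label{max}\\
(\delta+3\ell')M=A\bar\gamma,&\quad&M'=\tfrac12\gamma\bar\gamma.
\label{ein}
\eea
The commutator $[\db,\delta]=(Z^{-1}-\bar Z^{-1})\d_\rho$ measures
the twist. Since $[\d_\rho,\delta]=\ell'\d_\rho$, the two equations
(\ref{ein}) imply
\be
6\ell''M=3A'\bar\gamma+2A\bar\gamma'
-\gamma(\delta+3\ell')\bar\gamma. \label{int}
\ee

By the Kerr theorem, the congruence is given by a holomorphic
relation among the twistor coordinates $Y$, $\ell$ and
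$\mu=\rho-\ell\Y$. The congruence of a single moving source is
generated by a non-null complex world line $\xi(\t)$ \cite{LN}. Let
$X(\t,Y,\Y)$ be the expression for $\rho$ evaluated at $x=\xi(\t)$.
The congruence and the complex time $\t$ are then defined by
$\rho=X$ and $\ell=X_\Y$. It follows that $\delta\t=0$ and
$\ell'=\delta\ln p$, where $p=X_\t$. A real world line gives a
twist-free congruence.

The Kerr congruence has $\xi=(\t,0,0,ia)$. With
$Y=e^{i\varphi}\tan\frac\theta2$ and $t=\rho/P$, one finds
\be
p=P=2^{-1/2}(1+Y\Y),\qquad \t=t-ia\cos\theta .\label{kerr}
\ee
In these conventions $t$ is an advanced time. Reversing the time
orientation turns absorption into emission. We put $\psi=P^2A$,
$\G=P^2\gamma$, $m=P^3M$ and denote $\d_t$ by a dot. The equations
take the form
\bea
\delta\psi=0,&\quad&\dot\psi=\G P_\Y-P\,\delta\G,\label{smax}\\
\delta m=\psi\Gb/P,&\quad&\dot m=\tfrac12\G\Gb .\label{sein}
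\eea
The general solution of (\ref{smax}) is \cite{BurAxi}
\be
\psi=\psi(\t,Y),\qquad \G=\dot\psi/P_\Y+P\phi(\t,Y),\label{gen}
\ee
with two free holomorphic functions. The condition (\ref{int})
becomes
\be
\delta\ln\frac{\Gb\,\G^3}{P^2}=\frac{2\psi}{P\G}\,\d_t\ln\Gb .
\label{sint}
\ee
For $\G=0$ one obtains the stationary DKS solutions, with constant
$m$ and arbitrary $\psi(Y)$. Each pole of $\psi$ is a singular beam.

\section{An exact radiating beam without rotation}

We begin with twist-free congruences and leave the motion of the
source free.

\smallskip
{\bf I.} {\it Let a radiating solution have the congruence of a real
timelike world line. Then the world line is straight. In its rest
frame, up to a rotation, a shift of $t$ and a constant duality
rotation,
\bea
&&\psi=\frac qY,\qquad \G=-\sqrt2\,\dot q\,\frac\Y Y,\qquad
q=\sqrt{\alpha t},\nonumber\\
&&m=m_0+\frac\alpha4\ln|t|-2\alpha\ln\sin\frac\theta2 ,\label{beam}
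\eea
where $m_0$ and $\alpha\neq0$ are real constants and $\alpha t>0$.
Conversely, (\ref{beam}) is an exact solution.}
\smallskip

Uniqueness is proved in App.~A. To check existence, take $\psi$ and
$\G$ as in (\ref{beam}) with any real $q(t)$. They satisfy
(\ref{smax}), and (\ref{sein}) reads
\[
m_\Y=-\frac{2q\dot q}{\Y(1+Y\Y)},\qquad \dot m=\dot q^{\,2}.
\]
The first equation gives
$m=m_1(t)-2q\dot q\ln\sin^2\frac\theta2$. The second holds exactly
when $q\dot q$ is constant and $\dot m_1=\dot q^{\,2}$.

In real coordinates the metric and the vector potential (in
Gaussian units) are
\bea
ds^2&=&-f\,dt^2+2\,dt\,dr+r^2d\Omega^2,\nonumber\\
f&=&1-\frac{2m}r+\frac{\alpha t}{r^2}\cot^2\frac\theta2,\\
{\cal A}&=&q\Big[\cos\varphi\Big(\cot\frac\theta2\,\frac{dt}r
-d\theta\Big)-\sin\theta\sin\varphi\,d\varphi\Big].\nonumber
\eea
The field $\G$ has the form of the regularized one-pole field of
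\cite{Bur09,Bur10}. The square-root amplitude and the logarithmic
angular term in $m$ make it self-consistent without averaging. The
energy flux $\dot m=\alpha/4t$ is isotropic, as in the Vaidya
metric, but here it is carried by a source-free Maxwell field. The
solution is singular at $r=0$, on the beam $\theta=0$, and as
$t\to0$.

The outgoing null expansion of the spheres of constant $t$ and $r$
is proportional to $f$. It vanishes at some $r>0$ only in the
directions where $m\geq|\psi|$. Near the beam $|\psi|$ grows like
$1/\theta$ and $m$ at most logarithmically. The marginal surface
therefore has a hole, with its moving edge given exactly by
$m=\sqrt{\alpha t}\,\cot\frac\theta2$.

\section{Aligned wave excitations of a rotating black hole}

Rotation removes even this one solution.

\smallskip
{\bf II.} {\it On the Kerr congruence with $a\neq0$, every solution
of the DKS equations on an open set of rays has $\gamma=0$. It is
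therefore stationary, with $\psi=\psi(Y)$ and constant $m$.}
\smallskip

The proof is given in App.~B. Together, I and II list all solutions
on the Kerr congruence. In particular, the wave trains
\[
\psi=\sum_i\frac{q_i(\t)\,e^{i\omega_i\t}}{Y-Y_i}
\]
of \cite{BEHM} are never exact for $a\neq0$ unless $\dot\psi=0$,
whatever $\phi$ is chosen in (\ref{gen}). Their error becomes small
at low frequency, but no correction to $\psi$, $\phi$ and $m$ can
remove it.

One may hope that the error is absorbed by recoil. The next result,
proved in App.~C, applies to arbitrary twisting congruences.

\smallskip
{\bf III.} {\it If a twisting congruence with $\ell''\not\equiv0$
carries a radiating solution, then $Y,\ell,\mu$ satisfy a
polynomial relation. If a twisting congruence generated by a
non-null complex world line carries a radiating solution, then the
world line is an algebraic curve.}
\smallskip

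Consider $\xi=(\t,{\bf x}(\t))$. A non-constant algebraic function
has a Puiseux expansion at infinity. It cannot be almost periodic,
and it cannot approach a limit faster than every power of $\t$. If
${\bf x}(\t)$ has either behavior, III forces it to be constant,
and II applies. Thus neither a periodic or multi-periodic recoil,
nor one which is switched on or damped exponentially, allows a
rotating source to radiate within this class.

These results might suggest that twist always implies $\gamma=0$.
This is false. Take the congruence $\zeta-Yv=\ell(Y)$, with any
holomorphic $\ell$. It has $Z=1/(v+\ell_Y)$, so it twists wherever
$\ell_Y$ is not real. Since $\ell'=0$ and $\delta\rho=\ell$, the
functions
\be
\gamma={\rm const},\quad A=\tfrac12\gamma\,\ell(Y),\quad
M=m_0+\tfrac12|\gamma|^2\rho \label{null}
\ee
satisfy all four equations (\ref{max}), (\ref{ein}). They give {\it
exact twisting radiating solutions with a free holomorphic
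function.} For $\ell=iaY$, $a\neq0$, one has $Y=\zeta/(v+ia)$ and
\[
h=\frac{(2m_0+|\gamma|^2u)\,v}{2(v^2+a^2)}
+\frac{|\gamma\zeta|^2\,(4v^2-a^2)}{8(v^2+a^2)^2},
\]
so the metric is regular on all of ${\mathbb R}^4$. These
congruences are invariant under a null translation, and they do not
describe a massive source at rest.

\section{Singular beams and the loss of the event horizon}

By II, the only exact beams on the Kerr congruence with $a\neq0$
are the stationary ones. It was argued in \cite{Holes} that they
open channels through which matter can escape. This can be made
exact, and it holds for the whole interior.

\smallskip
{\bf IV.} {\it Let $m>0$ and let $\psi(Y)$ be rational and not
constant. Then every event with $r>0$ off the beams can send a
causal signal, avoiding the beams, to every static observer at
$r>2m$. The region $r>0$ contains no event horizon.}
\smallskip

Indeed, in Kerr coordinates the Killing vector $\d_t$ is timelike
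and future-directed where
\be
r^2+a^2\cos^2\theta-2mr+|\psi|^2>0. \label{static}
\ee
Any compact spatial path in this region becomes a timelike curve if
it is followed slowly enough. Start from the given event and, if
necessary, make a short timelike displacement to a direction where
$\psi\neq0$. Join this direction to one with $|\psi|>m$ by a path
on the sphere which avoids the zeros and poles of $\psi$. Such a
direction exists because $\psi$ has a pole.

Now follow the ingoing principal ray until $2mr$ is smaller than
the minimum of $|\psi|^2$ on the path. At this radius the whole
path satisfies (\ref{static}), and the signal can follow it. At its
end (\ref{static}) holds for all $r$, since
$(r-m)^2+|\psi|^2-m^2>0$. The signal can thus move out to $r>2m$,
where (\ref{static}) holds in every direction. This proves IV.

\section{Discussion}

The picture of \cite{BEHM} has two ingredients: time-dependent
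beams and a perforated horizon. The second holds in a strong form,
since one stationary beam of any strength makes the entire interior
visible. The first has an exact realization, (\ref{beam}), but this
realization is rigid. It admits no second beam, no oscillation, no
acceleration and no counterpart on the rotating Kerr congruence.
Independently fluctuating beams on a black hole at rest therefore
require additional matter or a metric outside the class (\ref{KS}).
Our results place no restriction on radiation in such metrics.

We have not found (\ref{beam}) or (\ref{null}) in the literature.
The first lies in the much studied Robinson-Trautman class
\cite{Exact}, so it may be known in other coordinates; the content
of I includes its uniqueness.

We have not classified all DKS solutions. For a single timelike
source the case left open is a twisting congruence whose world line
is algebraic and is not of the form $(\t,0,0,ia)$ in any Lorentz
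frame. Nor do we claim that (\ref{null}) exhausts the twisting
radiating solutions.

\medskip
{\bf Appendix A.} We prove the uniqueness part of I. In all the
Appendices, $Y$ and $\Y$ are independent complex variables,
functions are meromorphic germs, and $f\neq0$ means that $f$ does
not vanish identically.

For a real world line, $\t=t$ is real. Let $k$, $\FF$, $\bar\FF$ be
the fields of germs in $t$, $(t,Y)$ and $(t,\Y)$. By separation of
variables, the ring generated by $\FF$ and $\bar\FF$ is
$R=\FF\otimes_k\bar\FF$. Since $\xi$ is timelike, $p=0$ is a
M\"obius relation, which identifies $k(Y)$ with $k(\Y)$. Two
extensions of one field can always be embedded in a common field.
Hence there is a homomorphism of $R$ into a field which kills $p$
and is injective on $\FF$ and on $\bar\FF$. It replaces evaluation
at $p=0$.

We write $f\approx g$ if $f$ and $g$ have the same image, and
$f\simeq cp^n$ if $p^{-n}f\in R$ and $p^{-n}f\approx c$. Such
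leading terms can be multiplied and differentiated in the usual way.

{\it Absence of recoil.} Put $\psi=p^2A$, $\chi=p\gamma$ and
$m=p^3M$. The equations (\ref{max}) give
$\chi=\d_t(\psi/pp_\Y)+\phi$ with $\psi,\phi\in\FF$, and
(\ref{ein}) gives
\be
m_\Y=\psi\bar\chi,\qquad
\dot m-3m\dot p/p=\tfrac12p^2\chi\bar\chi. \label{A1}
\ee
Cross differentiation yields
\[
3m(\dot p/p)_\Y=\d_t(\psi\bar\chi)-3\psi\bar\chi\,\dot p/p
-\tfrac12(p^2\chi\bar\chi)_\Y .
\]
If the world line is accelerated, $p^2(\dot p/p)_\Y$ is a nonzero
element of $\FF$. It has the same image as $-\dot pp_\Y$, so
$\dot p\not\approx0$. Let $C=\psi\bar\psi\dot p/(p_Yp_\Y)$. Then
$\psi\bar\chi\simeq-Cp_\Y/p^2$ and
$p^2\chi\bar\chi\simeq C\dot p/p^2$. The right side above is thus
$\simeq(2+3+1)C\dot pp_\Y/p^3$, which gives $m\simeq-2C/p$.

The first equation (\ref{A1}) now requires $2C\approx-C$, so
$\psi=0$. But then $m=m(t)$ and $\chi\in\FF$, and the second
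equation gives $m\dot p\approx0$. Hence $m=0$ and $\gamma=0$. The
world line must therefore be straight, and we may use
(\ref{kerr})--(\ref{sint}) with $a=0$.

{\it Time dependence.} Suppose $\dot\psi=0$. Then $\G=P\phi$, and
(\ref{sint}) reads $\phi\,(P^2\bar\phi)_\Y=2\psi\,\d_t\bar\phi$.
The left side is $\approx0$, so one factor on the right vanishes.
Then $2P_\Y\bar\phi+P\bar\phi_\Y=0$, whence $\bar\phi\approx0$ and
$\G=0$. So $w=\dot\psi/\psi$ is defined and nonzero.

The equality $m_{Y\Y}=m_{\Y Y}$ gives
\be
P(\Gb\psi_Y-\G\bar\psi_\Y)=\psi\bar\psi\,(\bar w-w).\label{A2}
\ee
Thus $\bar w-w\in PR$, so that $\bar w\approx w$ and
$\d_t\bar w\approx\dot w$. Multiplying (\ref{sint}) by $P\G\Gb$
and using (\ref{gen}), we obtain
$\d_t\bar w+\bar w^2+w\bar w\approx0$. Hence $\dot w+2w^2=0$, that
is,
\[
\psi=c(Y)\sqrt s,\qquad s=t-t_0(Y).
\]
Write $G=\G/\dot\psi=1/P_\Y+Pg(t,Y)$ and $\beta=2sc_Y/c+s_Y$. The
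equations (\ref{A2}) and (\ref{sint}) become
\be
P(\bar G\beta-G\bar\beta)=2(s-\bar s),\label{A3}
\ee
\bea
&&P\bar s\,\big(G\bar G_\Y+3\bar GG_\Y+G\bar G\,\bar c_\Y/\bar c\big)
\label{A4}\\
&&\quad-\big(2P_\Y\bar s+\tfrac12P\bar s_\Y\big)G\bar G
=4s\bar s\,\d_t\bar G-2s\bar G.\nonumber
\eea

Suppose $s_Y\neq0$, so that $\beta\neq0$. Fix a generic value of
$\Y$ in (\ref{A3}) and solve for $g$. Since $\bar G$ is linear in
$Y$, this shows that $g$ is a finite sum of products of functions
of $t$ and functions of $Y$. All terms of (\ref{A3}) and (\ref{A4})
therefore lie in the tensor product over $\CC$ of the three fields
of germs in $t$, in $Y$ and in $\Y$. As before, this ring has a
homomorphism into a field which kills $P$ and $s$ and is injective
on each factor. By (\ref{A3}) it also kills $\bar s$.

Under this homomorphism the $Y$ derivative of (\ref{A4}) gives
$P_Y\bar s_\Y\approx4P_\Y s_Y$. The $Y$ and $\Y$ derivatives of
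(\ref{A3}) give $P_Y\bar s_\Y\approx-P_\Y s_Y$, a contradiction.
Hence $t_0$ is constant. It is real because $w\approx\bar w$, and
we set it to zero. Using $GP_\Y-PG_\Y=1$, we are left with
\be
\bar G\,c_Y/c=G\,\bar c_\Y/\bar c,\qquad
(\bar c\,G\bar G)_\Y=4t\,\bar c\,\d_t\bar g .\label{A5}
\ee

{\it Angular dependence.} We show that $\G\propto\bar L/L$ at fixed
$t$, with $L=\lambda_1Y+\lambda_0$. By (\ref{smax}) this implies
\be
c\propto(\bar\lambda_0Y-\bar\lambda_1)/(\lambda_1Y+\lambda_0).
\label{A6}
\ee

Suppose first that $c$ is constant. Then (\ref{A5}) makes $|G|^2$
harmonic. With $G=G_0(Y)+\Y G_1(Y)$,
\[
|G|^2=|G_0|^2+|YG_1|^2+2\,{\rm Re}\,(G_1\overline{YG_0})
\]
is a Hermitian form of signature $(3,1)$ in the holomorphic vector
$(G_0,YG_1,G_1,YG_0)$. The values of the $Y$ derivative of this
vector span an isotropic subspace, whose dimension is at most one.
So the four components and $1$ span a function space of dimension
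at most two. For $G_j\neq0$ this space has the basis $G_j,YG_j$ and
contains $1$. It follows that $G=L_1(\Y)/L(Y)$, with polynomials of
degree at most one. Finally, $|G|^2=|\bar L_1/L|^2$ is harmonic
only if $L_1\propto\bar L$. Then (\ref{A6}) shows that $c$ is not
constant, a contradiction.

Thus $c_Y\neq0$. By (\ref{A5}), $Q=Gc/c_Y$ is real. It therefore
has degree at most one in each of $Y$ and $\Y$, and
$\dot Q=\kappa(t)P$. The second equation (\ref{A5}) reads
\[
Q\,(2Q_\Y+Q\,\bar c_{\Y\Y}/\bar c_\Y)=4t\kappa\,c/c_Y ,
\]
where $c/c_Y=QP_\Y-PQ_\Y$ is a fixed nonzero polynomial in $Y$.
Since $Q$ is not a multiple of $P$, its root in $Y$ would move with
$t$ if $\kappa\neq0$. That root would have to be a root of $c/c_Y$,
which is impossible. Hence $\kappa=0$, and $\bar c_\Y Q^2$ does not
depend on $\Y$. So $Q=\pm L\bar L$ with $L$ independent of $t$, and
$c_Y\propto L^{-2}$. This gives
$\G=c_YQ/(2\sqrt t)\propto\bar L/L$. A rotation brings $L$ to $Y$,
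a constant phase makes $q$ real, and we obtain (\ref{beam}).

\medskip
{\bf Appendix B.} We prove II. By (\ref{kerr}),
$\bar\t=\t+\eta/P-2ia$ with $\eta=2\sqrt2\,ia\neq0$. In the
coordinates $(\t,Y,\Y)$ the dot is $\d_\t$, and
\[
\delta=\d_\Y,\qquad \db=\d_Y+\eta P_YP^{-2}\d_\t .
\]
Let $\FF$ be the field of germs in $(\t,Y)$, and let $\LL=\FF(\Y)$
consist of the functions rational in $\Y$. Every nonzero $f\in\LL$
has a Laurent expansion in $P$ with coefficients in $\FF$. We
denote its order by $\nu(f)$ and put $\nu(0)=\infty$. Both $P_Y$
and $P_\Y$ have order zero and do not depend on $\t$.

We call $f\in\LL$ {\it closed} if $\db f=0$. Since
$f_Y/f=\nu(f)P_Y/P+O(1)$, a nonzero closed function obeys
\be
\dot f/f=-\nu(f)P/\eta+O(P^2).\label{B1}
\ee
In particular, if it does not depend on $\t$, it has order zero.

Assume $\G\neq0$. If $\psi=0$, then $\delta m=\db m=0$, and the
commutator gives $\dot m=0$, so $\G=0$. Hence $\psi\neq0$. By
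(\ref{gen}), $\G\in\LL$, and $\nu(P\G)$ is $1$ for $\dot\psi\neq0$
and $2$ for $\dot\psi=0$. Define
\[
\bar w=\d_t\ln\bar\psi,\qquad
b=\frac{\Gb}{P\bar\psi}=\frac{\bar w}{PP_Y}+b_1,
\]
so that $\db\bar w=\db b_1=0$ and $\db b=-\bar w/P^2$. Define also
the elements $V=\dot\G/\G$ and $U=P^2\db\ln(P\G)$ of $\LL$. One has
\be
U=\eta P_YV+\nu(P\G)PP_Y+O(P^2).\label{B2}
\ee
The conjugate of (\ref{sint}) is
\be
Ub-3\bar w=2V.\label{B3}
\ee

{\it Rationality of $b$ and $\bar w$.} Apply $P^2\db$ to (\ref{B3}),
use $P^2\db V=\dot U$, and eliminate $\bar w$. The result is
\[
(3P^2\db U-U^2)\,b=2(3\dot U-UV).
\]
Suppose that the coefficient of $b$ vanishes. If $U\neq0$, then
$U^3/(P\G)$ is closed and independent of $\t$, so it has order
zero. This is impossible, because $\nu(P\G)$ is not divisible by 3.

If $U=0$, then $P\G$ is closed, and (\ref{B1}), (\ref{B3}) give
$\bar w=-\frac23V=\frac23\nu(P\G)P/\eta+O(P^2)$. Hence
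$\dot\psi\neq0$ and $\nu(P\G)=1$. Since
$V=\ddot\psi/\dot\psi+O(P)$, we also get $\ddot\psi=0$. Therefore
$\d_t\ln\bar w=-\bar w=-\frac23P/\eta+O(P^2)$, which contradicts
(\ref{B1}) for $\bar w$.

So the coefficient is nonzero. It follows that $U\neq0$ and that
$b$, $\bar w$ and $b_1$ belong to $\LL$.

{\it The case $\dot\psi=0$.} Here $\bar w=0$ and $b$ is closed.
Also $V=\dot\phi/\phi$ lies in $\FF$ and is nonzero by (\ref{B3}).
Then
\[
2/b=\eta P_Y+2PP_Y/V+O(P^2).
\]
Thus $\nu(b)=0$, and (\ref{B1}) gives $\dot b/b=O(P^2)$. This
requires $\dot V=0$. But then $\dot b/b=\bar V$ is nonzero, closed
and independent of $\t$, so it has order zero, a contradiction.

{\it Poles for $\dot\psi\neq0$.} Let
$\tilde\delta=\delta+\eta P_\Y P^{-2}\d_\t$ be the $\Y$ derivative
at fixed $(\bar\t,Y)$, and let $\omega=\tilde\delta\ln\bar\psi$.
Equation (\ref{sint}) reads
\be
\omega-\frac{\eta P_\Y\bar w}{P^2}+\delta\ln\frac{b\,\G^3}P
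=\frac{2\psi}{P\G}\Big(\bar w+\frac{\dot b}b\Big).\label{B4}
\ee
So $\omega$ lies in $\LL$. It is closed, and
$\dot\omega=\tilde\delta\bar w$. By (\ref{B1}), $\tilde\delta$ does
not lower the order of a closed function, so
$\nu(\dot\omega)\geq\nu(\bar w)$. Applying (\ref{B1}) to $\omega$,
we find $\nu(\omega)\geq\min\{0,\nu(\bar w)-1\}$.

If $\nu(\bar w)\leq0$, the second term of (\ref{B4}) has lower order
than all the others, which is impossible. Hence $\nu(\omega)\geq0$
and
\[
\bar w=nP/\eta+O(P^2),
\]
where $n\in\FF$ may vanish, and $\dot n=0$ by (\ref{B1}). The simple
poles of (\ref{B4}) now give
\be
\nu(b)-n-1=2\,(\psi/\dot\psi)\,(\dot b/b)\big|_{P=0}.\label{B5}
\ee
Next apply (\ref{B1}) to $\bar w$ and $b_1$ in the definition of
$b$. If $\nu(b)<0$, the term $b_1$ dominates and $\dot b/b=O(P)$.
If $\nu(b)\geq0$, then $\nu(b_1)\geq0$, so $\dot b_1=O(P^2)$ and
\be
\dot b=-nP/(\eta^2P_Y)+O(P^2).\label{B6}
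\ee
Thus the right side of (\ref{B5}) vanishes whenever $\nu(b)\leq0$.

{\it The case $\dot\psi\neq0$, $\ddot\psi=0$.} Here
$\d_t\ln\bar w=-\bar w$, and (\ref{B1}) gives $n=\nu(\bar w)=1$.
Then (\ref{B5}) excludes $\nu(b)\leq0$. By (\ref{B6}), $\nu(b)=1$
and the leading coefficient of $b$ has degree one in $\t$. So
(\ref{B5}) becomes
\[
-1=2\,\frac{\t-\t_0(Y)}{\t-\t_1(Y)},
\]
which is impossible.

{\it The case $\ddot\psi\neq0$.} Put $N=\dot\psi/\ddot\psi$, so that
$V=1/N+O(P)$. From (\ref{B2}) and (\ref{B3}),
\[
b=\frac2{\eta P_Y}\Big[1+\Big(\frac{3n}2-1\Big)\frac{NP}\eta
+O(P^2)\Big].
\]
Thus $\nu(b)=0$, and (\ref{B5}) gives $n=-1$. Comparison with
(\ref{B6}) then gives $\dot N=-1/5$, and by conjugation
$\d_t\bar N=-1/5$. On the other hand,
\[
1/\bar N=\bar w+\d_t\ln\bar w=-2P/\eta+O(P^2).
\]
So $\bar N$ is closed and has order $-1$, and (\ref{B1}) gives
$\d_t\bar N=-1/2+O(P)$. This contradiction proves II.

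\medskip
{\bf Appendix C.} We prove III. Since $\ell''\neq0$, we can use
$(\ell,Y,\Y)$ as coordinates near a generic ray. Let $\MM$ be the
field of all germs, and let $\FF=\ker\delta$ be the field of germs
in $(\ell,Y)$. We first establish the following fact.

\smallskip
{\it If the twist is nonzero and $K\subset\FF$ is finitely generated
over $\CC$, the kernel of the product map
$K\otimes_\CC\bar K\to\MM$ has height at most one.}
\smallskip

We use K\"ahler differentials in the manner of Ax \cite{Ax}. For
related bounds on transcendence degrees in CR geometry, see
\cite{CPS}. The last step adapts an argument known for automorphism
groups of fields \cite{Rov}.

Let $\Omega$ denote K\"ahler differentials over $\CC$, and let
$T=\MM\otimes_\FF\Omega_\FF\subset\Omega_\MM$. The height in question
is the loss of transcendence degree in forming $K\bar K$, so it is
at most $\dim(T\cap\bar T)$. Evaluated as ordinary one-forms, the
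elements of $T\cap\bar T$ annihilate $\delta$ and $\db$, and so span
at most a line. It suffices to show that the subspace
$E\subset T\cap\bar T$ of elements which evaluate to zero is trivial.

On the kernel of evaluation, the Lie derivative is $\MM$-linear in
the vector field and defines a flat connection. The fields
$\d_\ell,\d_Y,\delta$ preserve $T$, and their conjugates preserve
$\bar T$. Hence every vector field preserves $E$. On $T$, the field
$\delta$ acts only on the factor $\MM$. Suppose $E\neq0$. Expand its
elements in a basis of $\Omega_\FF$, and take $\vartheta\in E$ with
the fewest terms and with one coefficient equal to $1$. Then
$\delta\vartheta$ has fewer terms and must vanish, so
$\vartheta\in\Omega_\FF$.

Since $\vartheta\in\bar T$, the derivatives $\db^j\vartheta$ span a
finite-dimensional space. So some $\db^j\vartheta$ is a combination
of the preceding ones. Write $\db=\d_Y+\lambda\d_\ell$. The twist
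gives $\delta\lambda\neq0$, so $\lambda$ is transcendental over
$\FF$. Modulo derivatives of $\vartheta$ of lower order, we have
\[
\sum_i\binom ji\lambda^i\,\d_\ell^i\d_Y^{j-i}\vartheta=0,
\]
and each term must vanish separately. The derivatives of
$\vartheta$ therefore span a finite-dimensional space over $\FF$
with a flat connection. After moving the base point off the poles
of this connection, we can choose a horizontal section
$\vartheta_0\neq0$. It lies in $E\cap\Omega_\FF$, and also in
$\Omega_{\bar\FF}$ because $\db\vartheta_0=0$.

Thus $\vartheta_0\in\Omega_{K_1}\cap\Omega_{K_2}$, where $K_1$ and
$K_2$ are the algebraic closures of finitely generated subfields of
$\FF$ and $\bar\FF$. We take these closures in a large algebraically
closed field. An element of $K_1\cap K_2$ is killed by $\delta$,
$\db$ and their commutator, so $K_1\cap K_2=\CC$. Let $x$ be a
finite tuple in $K_1$ with $\vartheta_0\in\Omega_{\CC(x)}$. The
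group generated by the automorphisms over $K_1$ and over $K_2$
fixes $\vartheta_0$.

Choose $x'$ in the orbit of $x$, and $i\in\{1,2\}$, to maximize the
transcendence degree of $x'$ over $K_i$. By an automorphism over
$K_i$, make $x'$ independent of $K_1K_2$ over $K_i$. By maximality,
$x'$ then has the same transcendence degree over $K_1$, $K_2$ and
$K_1K_2$. Its locus is therefore defined over both $K_1$ and $K_2$.
A variety has a smallest field of definition, so the locus is
defined over $\CC$. Hence $x'$ is independent of $K_1$, and
$\vartheta_0\in\Omega_{\CC(x')}\cap\Omega_{K_1}=0$. This
contradiction establishes the fact.

{\it The caustics.} We have $\rho=\mu(\ell,Y)+\ell\Y$. In this part
we put
\[
s=-\mu_\ell,\qquad p=\Y-s,\qquad \rho_0=\mu+\ell s .
\]
Then $\d_\rho=p^{-1}\d_\ell$, $\ell'=1/p$ and $\ell''=s_\ell/p^3$,
so $s_\ell\neq0$. The solution of (\ref{max}) is
\be
A=\psi/p^2,\qquad
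\gamma=\frac{\psi s_\ell}{p^3}+\frac{\psi_\ell}{p^2}+\frac\phi p,
\label{C1}
\ee
with $\psi,\phi\in\FF$. Suppose that $Y,\ell,\mu$ are algebraically
independent. Then so are $Y,s,\rho_0$. Otherwise $\rho_0(Y,s)$ would
be an algebraic function, and with it $\ell=\d\rho_0/\d s$ and $\mu$.

Let $K$ be generated by $Y,\ell,\mu,\psi,\phi$ and their derivatives
up to order three. If $\psi=0$, then $p^3M\in\FF$ by (\ref{ein}),
and we adjoin it as well. The kernel of $K\otimes\bar K\to\MM$
contains
\[
\iota=\mu+\ell\Y-\bar\mu-\bar\ell Y
=\rho_0-\bar\rho_0+\ell p-\bar\ell\bar p .
\]
The equation $\iota=0$ is that of a generic plane in the space of
$(Y,\ell,\mu)$. By Bertini's theorem \cite{Jou}, the preimage of a
generic hyperplane under a map from an irreducible variety, with
image of dimension at least two, is geometrically irreducible. So
there is only one minimal prime over $\iota$. By the fact above, it
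is the kernel.

Now localize $K\otimes\bar K$ at a minimal prime over $p$, $\bar p$
and $\rho_0-\bar\rho_0$. These three elements identify the
independent triples $(Y,s,\rho_0)$ and $(\bar s,\Y,\bar\rho_0)$. The
quotient by them is a tensor product of fields over
$\CC(Y,s,\rho_0)$, which is nonzero and reduced. The local ring is
therefore regular of dimension three, with parameters
$p,\bar p,\iota$. Its quotient $\cO$ by $\iota$ is a regular local
subring of $\MM$, with parameters $p,\bar p$. It has unique
factorization, and the nonzero elements of $K$ and $\bar K$ are
units in it.

By the conjugate of (\ref{C1}), the functions $\bar\gamma$,
$\bar\gamma'$ and $\delta\bar\gamma$ lie in $\cO[1/\bar p]$.
Substituting (\ref{C1}) in (\ref{int}), we find
\be
pM\in\cO[1/\bar p],\qquad
pM\equiv\tfrac12\psi\bar\gamma\pmod p .\label{C2}
\ee
Since $M$ is real, also $\bar pM\in\cO[1/p]$. Unique factorization
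then gives $p\bar pM\in\cO$. If $\psi\neq0$, the congruence in
(\ref{C2}) allows $\bar\gamma$ at most a simple pole in $\bar p$
modulo $p$. But by (\ref{C1}) it has a triple pole. Hence $\psi=0$.
Then $p^3M$ is zero or a unit, and (\ref{C2}) excludes a unit. So
$M=0$ and $\gamma=0$. This proves the first part of III.

{\it World lines.} The points of a world line correspond to lines
lying on the twistor surface. If $\ell''\neq0$, this surface is
algebraic. It is not a plane, since coplanar lines meet and the
world line would be null. The lines on any other irreducible surface
form an algebraic set of dimension at most one, so the world line is
algebraic.

If $\ell''=0$, then $X_{\t\t}/X_\t$ does not depend on $\Y$. For a
non-null world line $X_\t$ is an irreducible polynomial in $Y,\Y$,
so it divides $X_{\t\t}$. The world line is then straight, and hence
algebraic. This completes the proof.

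\end{document}
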